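\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\title{Metastability of entangled flux lines\\ in three-dimensional lattice gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Glauber dynamics for three-dimensional lattice gauge theory at a fixed low temperature. The gauge group may be $S_3$, the quaternion group or $\Z_4$, among others, and the action is one under which two elementary flux lines gain no energy by fusing. We prove that flux lines can lock into a rigid network, as was predicted for non-commuting line defects after the work of Po\'enaru and Toulouse in 1977. On a torus of side $L$ such a network survives for a time $e^{cL}$. On $\Z^3$, the worst-case excess energy at time $t$ is at least a power of $1/\log t$, so no power law of relaxation holds uniformly in the initial state.
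\end{abstract}
\tableofcontents

\section{Introduction}

An ordered medium reaches equilibrium by losing its defects. In three dimensions many defects are lines, and each line carries a \emph{flux}, which is an element of a group $G$. When the lines can reconnect, they break into loops that shrink, and the excess energy is expected to decay as a power of time. Po\'enaru and Toulouse \cite{PT} observed that two lines with non-commuting fluxes cannot cross without leaving a third line between them. This led to the prediction that such lines can form a frozen tangle. It is called \emph{topological rigidity} in the theory of ordered media \cite{To,Me}, and a \emph{frustrated string network} in cosmology \cite{Ki,SP,BS}.

Topology alone does not decide whether frozen tangles exist. A tangle can contract to the microscopic scale, where its crossings are undone at a bounded cost. At positive temperature it can also lose its links one at a time. What is needed is a free energy barrier that grows with the mesh of the network and resists every local move.

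In this paper we establish such a barrier in lattice gauge theory, the standard microscopic model of lines with flux in a finite group. For every large $\ell$ we construct a metastable state that carries a network of mesh $\ell$. The temperature is fixed independently of $\ell$. The state is long-lived even when the number of cells of the network is stretched exponential in $\ell$, and this gives logarithmically slow relaxation in infinite volume. For $G=S_3$ the junctions hold only because the fluxes do not commute.

The proof has four steps. We first remove the small thermal loops and control them by a cluster expansion. We then find the tension of a single line. Next we show that a junction of four lines cannot open, because three Wilson loops around it are non-trivial. The positions of the junctions then form an elastic solid, and we bound its maximal strain.

\paragraph{Mathematical obstacles}
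Non-abelian flux loops interact by linking, and the Borromean rings show that this is not a pair interaction. Adhikari and Cao \cite{AC} single this out as an obstacle to a cluster expansion. We obtain a pair interaction by merging loops in a fixed order of priority (Lemma \ref{l_poly}).

The barrier is entropic, since the lattice length of a network does not change under many large deformations. Moreover, the obvious candidate, the diamond network, has deformations that preserve the direction of every edge and cost nothing to second order. We therefore construct a different four-valent network. Finally, we know the free energy of the network only up to an error per junction, and in a large volume the sum of these errors far exceeds the barrier. Section \ref{s_el} deals with the errors one scale at a time.

\paragraph{Literature on networks of line defects}
The evidence so far has been heuristic and numerical. Vachaspati and Vilenkin \cite{VV} found no freezing for $\Z_3$ strings. Spergel and Pen \cite{SP} noted that non-commuting strings form four-leg junctions when the connecting string is more than twice as heavy, and they reported freezing in models with many types of strings. McGraw \cite{Mc} simulated $S_3$ strings and concluded that a stable network arises only in special circumstances, if at all. We know of no earlier proof that such a network is metastable at positive temperature.

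\paragraph{Literature on lattice gauge theories and slow dynamics}
The low-temperature equilibrium theory for finite non-abelian groups is developed in \cite{SV,Cao,AC}. For $G=\Z_2$, slow mixing on the torus is proved in \cite{SPKL,Ma}. That slowness comes from the topological sectors of the torus, which all have equilibrium weight. Our states have an excess energy, and their effect persists in infinite volume. For comparison, the planar Ising model with plus boundary condition, whose defects are also lines, mixes in polynomial time \cite{GG}. Logarithmic coarsening without disorder was proposed, by a different mechanism, in \cite{SHS}.

\paragraph{Open problems}
Our initial states are specially prepared, and we do not know whether a quench from infinite temperature produces a frozen network. We do not expect the exponent $60$ in Theorem \ref{t_inf} to be optimal. Actions with $J<2$ in \eqref{e_action}, which favor trivalent junctions, are not covered.

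\paragraph{Outline}
Sections \ref{s_model} and \ref{s_main} contain the model and the results. Section \ref{s_sea} separates the long lines from the small loops, and Section \ref{s_net} introduces the network. The main theorem is proved in Section \ref{s_proofs}. Two explicit verifications about the network are in the Appendix.

\section{Model description}\label{s_model}

Let $G$ be a finite group with a homomorphism onto $\{\pm1\}$. We call its elements \emph{even} or \emph{odd} accordingly.

\begin{assumption}\label{a_G}
Either $G$ contains a copy of $S_3$ whose transpositions are odd, or $G$ contains an odd element of order four.
\end{assumption}

Fix $J\ge2$ and define the action
\begin{equation}\label{e_action}
h(1)=0,\qquad h(g)=1\ \text{ for odd }g,\qquad h(g)=J\ \text{ for even }g\neq1 .
\end{equation}
The assumption covers all symmetric groups $S_n$ with $n\ge3$, the quaternion group and $\Z_4$. For $S_3$, \eqref{e_action} is the general class function in which a three-cycle costs at least twice as much as a transposition, up to normalization. For $\Z_4$ and $J=2$ it is the Wilson action.

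A configuration $\sigma$ on $(\Z/L\Z)^3$ or $\Z^3$ assigns an element of $G$ to each oriented link, with inverse elements for opposite orientations. Let $\sigma_p$ be the ordered product around the plaquette $p$. On the torus, the Hamiltonian and the Gibbs measure are
\[
H(\sigma)=\sum_ph(\sigma_p),\qquad \mu(\sigma)\propto e^{-\beta H(\sigma)} .
\]
In the \emph{Glauber dynamics}, each link is resampled at rate one from its conditional law given the other links. We write $P_t$ for the semigroup. For large $\beta$ the equilibrium energy per plaquette
\[
\bar h_\beta=\lim_{L\to\infty}\frac{\mu(H)}{3L^3}
\]
exists by Lemma \ref{l_sea}.

We put $\lambda=e^{-\beta}$. Positive constants $C,c$ depend only on $G$ and $J$, while $C_\beta,c_\beta$ may also depend on $\beta$. The letter $\eps$ stands for any positive quantity that tends to zero as $\beta\to\infty$, uniformly in the other parameters. Distances are Euclidean, except that $\diam$ refers to the supremum norm.

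\section{Main results}\label{s_main}

\subsection{Metastable networks on the torus}

\begin{theorem}[Metastable networks]\label{t_main}
Under Assumption \ref{a_G} there is $\beta_0$ such that for each $\beta\ge\beta_0$ there are $c_\beta>0$ and $\ell_\beta$ with the following property. Let $\ell,r,N$ be positive integers with
\begin{equation}\label{e_par}
\ell\ge\ell_\beta,\qquad r\ge\ell^{4/5},\qquad \log(2N)\le c_\beta(\ell/r)^{1/6}.
\end{equation}
Then the torus of side $L=60N\ell$ carries a translation-invariant probability measure $\nu$ such that
\begin{enumerate}
\item[\rm(a)] $\|\nu-\mu\|_{\rm TV}\ge1-e^{-\ell}$ and $\nu(H)/(3L^3)\ge\bar h_\beta+c_\beta\ell^{-2}$;
\item[\rm(b)] $\|\nu P_t-\nu\|_{\rm TV}\le t\,e^{-c_\beta r^2/\ell}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Under $\nu$ the long flux lines lie within distance $10r$ of a slightly strained periodic network of mesh $\ell$. Taking $N=1$ and $r$ a small multiple of $\ell$ gives the following.

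\begin{corollary}[Exponential lifetime]
For $\beta\ge\beta_0$ and large $L\in60\Z$ there is a state with excess energy at least $c_\beta L$ that moves by at most $e^{-c_\beta L}$ in total variation up to time $e^{c_\beta L}$.
\end{corollary}

\subsection{Relaxation in infinite volume}

\begin{theorem}[Logarithmically slow relaxation]\label{t_inf}
Under Assumption \ref{a_G}, let $\beta\ge\beta_0$ and let $p$ be a plaquette of $\Z^3$. For all large $t$, the Glauber dynamics on $\Z^3$ satisfies
\[
\sup_\sigma\ \mathbb E_\sigma\big[h(\sigma_p(t))\big]\ \ge\ \bar h_\beta+\frac{c_\beta}{(\log t)^{60}} .
\]
\end{theorem}

\begin{proof}
Take $N=\lceil t\rceil$, $\ell=\lceil(C_\beta\log t)^{30}\rceil$ and $r=\lceil\ell^{4/5}\rceil$, with $C_\beta$ so large that \eqref{e_par} holds. Then $\|\nu P_t-\nu\|_{\rm TV}\le1/t$, so the energy per plaquette at time $t$ is at least $\bar h_\beta+c_\beta\ell^{-2}-J/t$. Some initial configuration and some plaquette attain this bound, and by symmetry we may take the plaquette to be $p$.

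Extend this configuration periodically to $\Z^3$, and use the same updates for both dynamics within distance $L/3$ of $p$. A disagreement at $p$ requires a chain of $cL$ successive updates of neighboring links before time $t$. This has probability at most $(Ct/L)^{cL}\le1/t$.
\end{proof}

\section{Skeleton and sea}\label{s_sea}

We identify the dual lattice with $\Z^3$, or with its quotient. A \emph{graph} is a finite set of dual edges, each labelled odd or even, and we also view it as a closed subset of space. We write $|P|$ for its number of edges and $E(P)$ for its energy, which is $1$ per odd edge and $J$ per even edge. The \emph{flux graph} of $\sigma$ consists of the edges dual to plaquettes with $\sigma_p\ne1$. Each of its vertices meets an even number of odd edges.

A \emph{coloring} of $P$ is a homomorphism from the fundamental group of the complement of $P$ to $G$ that sends the meridian of each edge to a non-trivial element of the prescribed parity. The complement retracts onto the complex formed by the links and the cells that $P$ does not meet. Hence each coloring corresponds to exactly $|G|^{L^3-1}$ configurations with flux graph $P$. In the axial gauge, a configuration is determined by its plaquette values and, on the torus, by three more links. So $P$ has at most $|G|^{|P|}$ colorings in $\R^3$, and at most $|G|^{|P|+3}$ on the torus (compare \cite[Section 4]{Cao}).

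Fix $K$ with $4\log L\le K\le L/10$. In $\R^3$ we use the same definitions with $K=\infty$. A non-empty union $Q$ of components of $P$ is \emph{removable} if $\diam Q\le K$ and $\conv Q$ does not meet $P\setminus Q$. By van Kampen's theorem, a coloring of $P$ then amounts to a coloring of $P\setminus Q$ together with a coloring of $Q$ in $\R^3$.

Remove such sets for as long as possible. What remains is the \emph{skeleton}. Neither the skeleton nor the conjugacy class of its coloring depends on the order of removal. Indeed, two removable sets can be removed in either order, and both results agree with the original coloring outside the union of the two convex hulls. This union has a neighborhood that avoids the remaining graph and consists of one ball or two disjoint balls.

A \emph{sea} is a graph with empty skeleton. A graph is \emph{tight} if its diameter is at most $K$ and no proper subset of it is removable. A tight subgraph is contained in, or disjoint from, each removable set. Therefore, removing minimal removable sets from a sea $S$ produces exactly its maximal tight subgraphs, which we call its \emph{parts}. The \emph{shadow} of $S$ is the union of their convex hulls. The graphs with skeleton $\Gamma$ are exactly the graphs $\Gamma\cup S$ in which $S$ is a sea whose shadow misses $\Gamma$.

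Let $w(S)$ be $\lambda^{E(S)}$ times the product of the numbers of colorings of the parts, so that $w(S)\le(|G|\lambda)^{|S|}$. Under $\mu$, each coloring of a skeleton $\Gamma$ contributes a weight proportional to
\begin{equation}\label{e_skel}
\lambda^{E(\Gamma)}Z(\Gamma),\qquad Z(\Gamma)=\sum_{S:\ \text{the shadow of $S$ misses }\Gamma}w(S).
\end{equation}

\subsection{Polymers}

The \emph{hull} of a graph is the union of the convex hulls of its subsets of diameter at most $K$. Two disjoint graphs \emph{clash} if they can be named $P,Q$ so that $|P|\le|Q|$ and $Q$ meets the hull of $P$.

Fix a total order on unordered pairs of graphs. Given a graph, start from its partition into components and repeatedly merge the first clashing pair. A \emph{polymer} is a graph for which this procedure ends with a single class. Two polymers are \emph{compatible} if they are disjoint and the procedure applied to their union returns the two of them. The counting argument below is of the kind used in \cite{FS,AM,Cao}.

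\begin{lemma}[Polymers]\label{l_poly}
\begin{enumerate}
\item[\rm(a)] The procedure is a bijection between graphs and families of pairwise compatible polymers.
\item[\rm(b)] A polymer with $m$ edges has diameter at most $m$. At most $C^m$ such polymers contain a given edge.
\item[\rm(c)] Every tight subgraph lies in a single polymer. A graph is a sea if and only if all its polymers are seas.
\item[\rm(d)] Let $\Gamma_0$ be a graph and $\zeta\le c$. Then $\sum_S\zeta^{|S|}\le e^{C\zeta|\Gamma_0|}$, where $S$ ranges over the graphs disjoint from $\Gamma_0$, of diameter at most $K$, with no subset removable from $\Gamma_0\cup S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first clashing pair is also first in any subfamily that contains it. So the procedure, restricted to a union of final classes, is the procedure for that union. The final classes are therefore pairwise compatible polymers. Conversely, run the procedure on a union of pairwise compatible polymers. The first merger involving two different polymers would also occur in the procedure for these two alone, so there is none.

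(b) Diameters are subadditive under mergers, which gives the first claim. Join the midpoints of the edges by a tree, using links of length at most $1$ inside components, and one link of length at most $|P|+1$ for each merger with smaller class $P$. At most $m2^{-j}$ mergers have $|P|\ge2^j$. Hence the product of $1+\text{length}$ over all links is at most $C^m$. There are at most $4^m$ rooted plane trees and $2^m$ labellings, and $\sum_{x\in\frac12\Z^3}(1+|x|)^{-4}<\infty$. This proves the second claim.

(c) If a tight subgraph $T$ met several polymers, its intersection with the smallest of them would be removable from $T$. A union of components of a sea is a sea. Conversely, if all polymers are seas, they can be removed one after the other in order of increasing size.

(d) The hull of each polymer of $S$ meets an edge of $\Gamma_0$ or of another polymer. That polymer is strictly smaller, since there are no clashes. So the polymers form a forest rooted at edges of $\Gamma_0$. By (b), the sum of $(e\zeta)^{|P|}$ over the polymers whose hull meets a given edge is at most $C\zeta\le1$. The claim follows by induction on the depth of the forest.
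\end{proof}

\subsection{The weight of the sea}

Call a sea $S$ \emph{$k$-quiet} if, for the boundary $q$ of every unit square of the dual lattice, the union of the hulls of the polymers of $S\cup q$ has only components of diameter at most $k$.

\begin{lemma}[The sea]\label{l_sea}
The following hold for large $\beta$.
\begin{enumerate}
\item[\rm(a)] There is a function $\Phi$ on sets of edges, invariant under lattice translations and rotations, such that for every set of edges $\Gamma$ and every edge $e$,
\begin{equation}\label{e_Phi}
\log Z(\Gamma)=\sum_{X\cap\Gamma=\varnothing}\Phi(X),\qquad \sum_{X\ni e}\big(|\Phi(X)|+|\partial_\beta\Phi(X)|\big)\exp\Big(\frac{\beta\diam X}{10}\Big)\le\eps .
\end{equation}
For $\diam X\le K$ the value $\Phi(X)$ does not depend on $K$ or $L$. This defines $\Phi$ on $\Z^3$.
\item[\rm(b)] The skeleton is empty with $\mu$-probability at least $1-e^{-K}$.
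\item[\rm(c)] The limit $\bar h_\beta$ exists. Given a colored skeleton $\Gamma$, the mean of $H$ is at least $3L^3\bar h_\beta+(1-\eps)|\Gamma|-1$.
\item[\rm(d)] For $k\ge8$ and any given colored skeleton, the sea is $k$-quiet with probability at least $1-L^6e^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l_poly}, $Z(\Gamma)$ is the partition function of a gas of polymers with pairwise exclusion. Incompatible polymers $P,Q$ are within distance $\min(|P|,|Q|)$ in the supremum norm. Hence
\[
\sum_{Q\text{ incompatible with }P}|w(Q)|\,e^{(1+\beta/2)|Q|}\le|P|,
\]
also for complex inverse temperatures within distance $1$ of $\beta$. Under this condition, the theorem of Koteck\'y and Preiss \cite{KP} writes the logarithm of the partition function of any subfamily as a sum over its clusters. It also bounds by $|P|$ the sum of the absolute weights of the clusters incompatible with $P$, each multiplied by $e^{\beta m/2}$, where $m$ is the total size of the cluster.

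Let $\Phi(X)$ collect the clusters whose shadows meet exactly the edges of $X$. Since $\diam X\le4m$, this gives \eqref{e_Phi}, with Cauchy's estimate for the derivative. By M\"obius inversion, $\Phi(X)$ is determined by the seas whose shadows meet only edges of $X$. The remaining claims follow.

(b) Each polymer of a skeleton has more than $K$ edges, for otherwise the smallest one would be removable. So at most $C^m(3L^3)^{m/K}\le C^m$ skeletons have $m$ edges. Now use \eqref{e_skel} and $Z(\Gamma)\le Z(\varnothing)$, and sum over $m>K$.

(c) The conditional mean is $E(\Gamma)-\partial_\beta\log Z(\Gamma)$. By (a) it equals $E(\Gamma)+3L^3\bar h_\beta+O(\eps|\Gamma|+\eps L^3e^{-K})$, with $\bar h_\beta=-\sum_{X\ni e}\partial_\beta\Phi(X)/|X|$. By (b) with $K=L/10$, this constant is the limit in Section \ref{s_model}.

(d) If the sea is not $k$-quiet, then for some $q$ there is a chain of distinct polymers of $S\cup q$, of total size $m>k$, in which consecutive hulls meet. There are at most $L^6C^m$ choices of $q$ and the chain. The intersection of the chain with $S$ is a union of parts and has at least $m-4$ edges. Erasing these parts shows that each choice has probability at most $C(|G|\lambda)^{m-4}$.
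\end{proof}

\section{The reference network}\label{s_net}

The four tetrahedral directions
\[
n_1=(1,1,1),\quad n_2=(1,-1,-1),\quad n_3=(-1,1,-1),\quad n_4=(-1,-1,1)
\]
sum to zero. Write $[x,y,z]=(x,y+z,y-z)$ and $Y=\{0,3\}+5\Z$. The vertices of the network $\cN$ are the points $[x,y,z]$ with $y,z\in Y$ and $x+y+z\in2\Z$. A vertex has type A if $y\equiv z\pmod5$, and type B otherwise.

From each vertex of type A, draw segments in the directions $n_1,\dots,n_4$ up to the next vertex, which has type B. These are the edges of $\cN$. Each is a translate of $2n_i$ or $3n_i$, and we orient it from A to B. The \emph{legs} of a vertex have directions $d_i=n_i$ for type A and $d_i=-n_i$ for type B. The network is connected, embedded and $10\Z^3$-periodic.

The next two propositions are proved in the Appendix. For an edge $e$ from $v$ to $v'$, let $\nabla_e\varphi=\varphi_{v'}-\varphi_v$, and let $P_e^\perp$ be the projection orthogonal to $e$.

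\begin{proposition}[Rigidity]\label{p_rig}
There is an absolute constant $C$ such that every periodic $\R^3$-valued function $\varphi$ on the vertices satisfies
\[
\sum_e|\nabla_e\varphi|^2\le C\sum_e|P_e^\perp\nabla_e\varphi|^2,
\]
where the sums run over one period.
\end{proposition}

\begin{proposition}[A locking coloring]\label{p_col}
There are an odd $g_0\in G$ and a homomorphism $\rho:\pi_1((\R^3\setminus\cN)/60\Z^3)\to G$ with two properties. The right-handed meridian of every edge is sent to a conjugate of $g_0$. The three small circles centered at any vertex and parallel to the coordinate planes are sent to non-trivial elements.
\end{proposition}

\section{Proofs}\label{s_proofs}

Assume \eqref{e_par}, and put
\[
K=7\ell/2,\qquad\delta=(r/\ell)^{1/3}.
\]
By choosing $c_\beta$ small in \eqref{e_par} we can make $\delta$ as small as we wish. Note that $r^2/\ell\ge\ell^{3/5}$, which is much larger than both $\sqrt\ell$ and $\log L$.

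\subsection{A single flux line}

Let $n=n_1$ and call $n\cdot y$ the \emph{level} of $y$. Each lattice edge crosses exactly one half-integer level. Such a level is a \emph{cut} of a graph if exactly one edge of the graph crosses it.

A \emph{strand} from $z$ to $z'$ is a graph $\gamma$ in the slab $\{n\cdot z\le n\cdot y\le n\cdot z'\}$ with the following properties. The last half-integer level is a cut, whose edge ends at $z'$. After we add the half-lines $z-\R_+n$ and $z'+\R_+n$, no bounded set is removable, and the number $\kappa(\gamma)$ of colorings that send the meridian of the first half-line to $g_0$ is positive.

Concatenating strands, or splitting a strand just after a cut edge, gives strands. The number $\kappa$ is multiplicative under these operations, by van Kampen's theorem, and $\kappa(\gamma)\le|G|^{|\gamma|}$. By parity, $z$ and $z'$ lie in the same component. So Lemma \ref{l_poly}(d) shows that at most $C^m$ strands with $m$ edges start at $z$.

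Following \cite{DKS}, let $a=\sum_{X\ni e}|\Phi(X)|$ and $\Psi(X,\gamma)=\exp(|\Phi(X)||X\cap\gamma|-\Phi(X))-1\ge0$ for $X$ meeting $\gamma$. Define
\[
w(\gamma)=\lambda^{E(\gamma)}\kappa(\gamma)\,e^{-a|\gamma|}\prod_X(1+\Psi(X,\gamma)),
\]
where $X$ ranges over the sets that meet $\gamma$ and lie in the slab. Without the last restriction, the last two factors would equal $\exp(-\sum_{X\cap\gamma\neq\varnothing}\Phi(X))$.

Let $I(\gamma)$ be the number of edges within $\sqrt\ell$ levels of the two ends. Call $\gamma$ \emph{tame} if it lies within distance $r$ of the segment from $z$ to $z'$ and has a cut among any $r$ consecutive half-integer levels. The next proof is a renewal argument of Ornstein--Zernike type, as in \cite{CIV}.

\begin{lemma}[Line tension]\label{l_line}
In a fixed cone around $n$ there is a smooth function $\tau$, homogeneous of degree one, with the following properties. The gradient $\nabla\tau(n)$ is parallel to $n$. The Hessian at $n$ is $\alpha$ times the projection orthogonal to $n$, with $c\le\alpha\le C$. If $x=z'-z$ lies in the cone and $\ell\le|x|\le6\ell$, then the strands from $z$ to $z'$ satisfy
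\[
\sum_\gamma we^{I}\le e^{-\tau(x)+C\sqrt\ell},\qquad
\sum_{\gamma\ \rm tame}we^{-I}\ge e^{-\tau(x)-C\sqrt\ell},\qquad
\sum_{\gamma\ \rm not\ tame}we^{I}\le e^{-\tau(x)-cr^2/\ell}.
\]
\end{lemma}

\begin{proof}
Expand the product, so that $\gamma$ is decorated by a family of sets $X$. Split the decorated strand after each cut edge, unless one of the chosen sets has edges on both sides of that level. We obtain a free concatenation of \emph{pieces} $\omega$, with displacements $x_\omega$ and multiplicative non-negative weights $w(\omega)$.

Let $\theta_0=(\beta-\log3)n$. The three \emph{simple} pieces, which are undecorated single edges, have $w(\omega)e^{\theta_0\cdot x_\omega}=e^{-a}/3$. We claim that
\begin{equation}\label{e_gap}
\sum_{\omega\text{ not simple}}w(\omega)\,e^{\theta_0\cdot x_\omega+4|\omega|}\le\eps .
\end{equation}
An odd number of odd edges cross each level, and $J\ge2$. So a level that is not a cut carries energy at least $3$. A strand that spans $s\ge2$ levels and has no internal cut thus has $E\ge2s$, and its tilted weight is at most $(|G|\sqrt\lambda)^{|\gamma|}$. Suppose now that a piece consists of $j$ strands without internal cuts. Its decorations straddle $j-1$ levels, so by \eqref{e_Phi} their total weight is at most $e^{\eps|\omega|-\beta(j-1)/30}$. The non-empty decorations of a single edge have weight at most $\eps$. Summing over $j$ proves \eqref{e_gap}.

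Consequently $F(\theta)=\sum_\omega w(\omega)e^{(\theta_0+\theta)\cdot x_\omega}$ is analytic for $|\theta|<1$, and it is $\eps$-close to $\frac13\sum_ie^{\theta_i}$ together with its first derivatives. For $x$ in a narrow cone around $n$, let $\theta(x)$ be the point near $0$ where $F=1$ and $\nabla F$ is parallel to $x$. Put $\tau(x)=(\theta_0+\theta(x))\cdot x$. This is the support function of a surface whose curvatures are bounded above and below. Invariance under the rotation of order three about $n$ gives the stated gradient and Hessian.

The weights tilted by $\theta_0+\theta(x)$ define a probability law on pieces, with $\mathbb Ee^{3|\omega|}\le C$ and mean displacement parallel to $x$. For independent pieces with partial sums $S_j$,
\[
\sum_\gamma w(\gamma)f(\gamma)=e^{-\tau(x)}\sum_{j\le n\cdot x}\mathbb E\big[f(\gamma);\,S_j=x\big].
\]
Only the first and last $\sqrt\ell+2$ pieces contribute to $I$, so $\mathbb Ee^{2I}\le e^{C\sqrt\ell}$. If the strand is not tame, then some piece has more than $r/10$ edges, or some $S_j$ is farther than $r/10$ from $\R x$. By Bernstein's inequality this has probability at most $e^{-cr^2/\ell}$. The Cauchy--Schwarz inequality gives both upper bounds.

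For the lower bound let $m=\lceil C_1\sqrt\ell\,\rceil$, with $C_1$ large. Begin with a fixed path of simple pieces of displacement $mn$. Continue with a fixed number of random pieces whose mean total displacement is within $O(1)$ of $(1-9m/(n\cdot x))x$. By Chebyshev's inequality, with probability at least $1/2$ all coordinates of the remaining displacement lie in $[m,3m]$. Complete the strand with simple pieces. The prescribed pieces cost $e^{-C\sqrt\ell}$, we have $I\le C\sqrt\ell$, and tameness fails with probability at most $e^{-cr^2/\ell}$.
\end{proof}

Rotations give the same definitions and statement for each direction $n_i$. We write $\tau_e$ for the tension that belongs to the direction of an edge $e$ of $\cN$.

\subsection{The restricted ensemble}\label{s_ens}

From now on $\cN$ is taken modulo $60N\Z^3$. A \emph{frame} is a family of points $u_v=\ell v+\varphi_v$, indexed by the vertices, with $\varphi_v\in\Z^3$ and $|\nabla_e\varphi|\le\delta\ell$ for every edge. We identify frames that differ by a common translation in $L\Z^3$.

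Joining these points by segments gives an embedded copy $\cN(u)$ of the network, in which non-adjacent segments are at distance at least $c\ell$. Let $\cN^+(u)$ be the union of the $10r$-neighborhood of $\cN(u)$ and the balls of radius $1000r$ around the points $u_v$. Linear interpolation of $\varphi$ is an isotopy. So $\rho$ defines a conjugacy class of homomorphisms on the complement of every $\cN^+(u)$.

Let $v$ have legs $d_1,\dots,d_4$. The \emph{star} at $x$ is the union of the rays $x+\R_+d_i$. A lattice point $x$ is a \emph{center} of a skeleton $\Gamma$ if there are half-integers $s_i\in[200r,201r]$ with the following property. The part of $\Gamma$ in the tetrahedron $\bigcap_i\{d_i\cdot(y-x)\le s_i\}$ lies within distance $r$ of the star at $x$, and it meets each face in exactly one point.

A configuration with skeleton $\Gamma$ \emph{fits} the frame $u$ if
\begin{enumerate}
\item[(F1)] $\Gamma$ lies within distance $10r$ of $\cN(u)$;
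\item[(F2)] every $u_v$ is a center of $\Gamma$;
\item[(F3)] outside $\cN^+(u)$, the coloring of $\Gamma$ is conjugate to $\rho$.
\end{enumerate}
In this case let $\cC_v=\cC_v(\sigma,u)$ be the set of centers within distance $20r$ of $u_v$. Then
\begin{equation}\label{e_cen}
|x-u_v|\le3r\qquad\text{for all }x\in\cC_v .
\end{equation}
Indeed, by (F3) each leg contains a point $y\in\Gamma$ with $d_i\cdot(y-u_v)=100r$, and this point is within $r$ of the $i$-th ray of both stars. So the projection of $x-u_v$ orthogonal to each $d_i$ has length at most $2r$. The squares of these four lengths add up to $\frac83|x-u_v|^2$.

Define a probability measure on pairs by
\[
\Q(\sigma,u)\propto\mu(\sigma)\,\mathbf 1\{\sigma\text{ fits }u\}\prod_v|\cC_v(\sigma,u)|^{-1},
\]
and let $\nu$ be the law of $\sigma$ under $\Q$. It is translation invariant. The last factor compensates for the fact that a configuration fits many nearby frames.

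Let $\sigma$ fit $u$, and take the smallest possible $s_i$ in (F2). The edges that cross the faces divide $\Gamma$ into \emph{cells}: a \emph{junction} $\Gamma_v$ for each vertex of $\cN$ and a graph $\Gamma_e$ for each edge. The endpoints of $\Gamma_e$ lie within $2r$ of the corresponding segment of $\cN(u)$. We will replace cells by other cells, using three facts.

\smallskip\noindent\emph{Removability is local.}
By parity, a component that contains one of the dividing edges runs along two adjacent edges of $\cN(u)$. Its diameter is at least $(4-C\delta)\ell>K$. Any other component lies in one cell, and cells have diameter at most $(3+C\delta)\ell<K$. The cells lie in non-overlapping convex sets. Hence a graph assembled from cells is a skeleton if and only if no cell contains a removable set. In particular each $\Gamma_e$ is a strand.

\smallskip\noindent\emph{Colorings factorize.}
By van Kampen's theorem, the number of colorings that satisfy (F3) is a constant times $\prod_v\kappa_v(\Gamma_v)\prod_e\kappa(\Gamma_e)$. Here $\kappa_v$ counts the colorings of the junction, with its four ends prolonged to infinity, that agree with $\rho$ on a large four-punctured sphere. It does not depend on the frame. Suppose that the junction consists of four monotone paths that meet only at their common starting point. Its complement is then a product in the radial direction, so $\kappa_v=1$.

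\smallskip\noindent\emph{The sea factorizes approximately.}
By \eqref{e_Phi}, adding a junction multiplies $Z$ by a number in $[e^{-\eps|\Gamma_v|},1]$. Adding a strand $\gamma$ multiplies the total weight by a number between $w(\gamma)e^{-I(\gamma)-1}$ and $w(\gamma)e^{I(\gamma)+1}$. To see this, note that sets $X$ of diameter at least $\sqrt\ell/3$ contribute at most $C\ell^3e^{-\sqrt\ell}$ to the logarithm. A smaller set that meets $\gamma$, and also leaves the slab or meets another cell, can meet $\gamma$ only in edges counted by $I$.

\smallskip
These facts also hold if we divide $\Gamma$ at other cuts along the legs. Replacing a cell changes $|\cC_v|$ only at the adjacent vertices, and always $1\le|\cC_v|\le Cr^3$.

\subsection{Stability of edges and junctions}

\begin{proposition}[Edges]\label{p_edge}
For every edge $e$ of $\cN$ we have $\Q(\Gamma_e\text{ is not tame})\le e^{-cr^2/\ell}$.
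\end{proposition}

\begin{proof}
Condition on $u$, on the other cells and on the endpoints of $\Gamma_e$. A tame strand with these endpoints lies within $3r$ of $\cN(u)$. If we keep its last edge as it was, which the construction in Lemma \ref{l_line} allows, it gives a configuration that fits $u$. Now divide the third bound of that lemma by the second.
\end{proof}

Call a vertex $v$ \emph{calm} if there is $o_v\in\cC_v$ such that, within distance $1000r$ of $u_v$, the skeleton lies within $r/2$ of the star at $o_v$, and if in each leg all but $r/10$ of the half-integer levels between $150r$ and $250r$ are cuts. These levels are measured from $u_v$ along the leg.

\begin{proposition}[Junctions]\label{p_jun}
For every vertex $v$, the $\Q$-probability that its four strands are tame and $v$ is not calm is at most $e^{-cr}$.
\end{proposition}

\begin{proof}
Translate so that $u_v=0$. Let $M$ be a large constant, to be chosen before $\beta$ and $\delta$. By tameness each leg has a cut at a level in $[Mr,Mr+r]$. Let $z_i$ be the inner endpoint of the cut edge in leg $i$, and let $\Gamma^*$ be the part of $\Gamma$ inside these four edges. It lies within $4r$ of the star at $0$. Put
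\[
D=\sum_id_i\cdot z_i\le5Mr .
\]
We fix $u$, the four cut edges and the skeleton outside them, and compare the weights of different choices of $\Gamma^*$. The choice of the cuts and the factor $|\cC_v|^{-1}$ cost only powers of $r$.

\smallskip\noindent\textbf{(Step 1: lower bound)}
Join $0$ to each $z_i$ by a monotone path that stays within $r/4$ of the straight segment. Take the four first steps distinct, so that the paths meet only at $0$. For large $M$ the result fits $u$. By Stirling's formula, and by Hoeffding's inequality for sampling without replacement, there are at least $3^De^{-Cr/M}r^{-C}$ such choices. Their total weight is at least
\begin{equation}\label{e_low}
(3\lambda)^D\,e^{-Cr/M-\eps D}\,r^{-C}.
\end{equation}

\noindent\textbf{(Step 2: four walks from one point)}
Consider any $\Gamma^*$ with $\kappa_v(\Gamma^*)>0$. Double its even edges. In the resulting multigraph, exactly the four points $z_i$ have odd degree. We construct a point $o\in\Gamma^*$ and walks from $o$ to $z_1,\dots,z_4$. A step of the $i$-th walk is \emph{forward} if it increases $d_i\cdot y$, and \emph{backward} otherwise.

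Suppose that all $z_i$ lie in one component. This component decomposes into two trails, which share a vertex $o$. Split the trails at $o$.

Otherwise, up to symmetry, $z_1,z_2$ lie in a component $P$ and $z_3,z_4$ in another component $P'$, where $d_1+d_2=2e_1$ and $e_1=(1,0,0)$. A \emph{jump} is a segment in the direction $+e_1$ from a vertex of one component to a vertex of another. We claim that a chain of jumps leads from $P$ to $P'$.

If not, prolong the first two cut edges by half-lines in the direction $e_1$, and the other two in the direction $-e_1$. Slide $P$, together with all components reachable from it, in the direction $e_1$. They never meet the other components, and eventually a plane orthogonal to $e_1$ separates the two groups. A large circle orthogonal to $e_1$ is therefore contractible in the complement. This contradicts Proposition \ref{p_col}.

Take a shortest chain, and let $o$ be the start of its first jump. An Euler trail of $P$ gives the walks to $z_1$ and $z_2$. The other two walks both make every jump, by \emph{virtual} steps. They cross each intermediate component along the two halves of an Euler circuit, and they finish along the two halves of an Euler trail of $P'$. All virtual steps are backward.

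In both cases the walks cover certain components, traversing odd edges once and even edges twice. Let $b$ be the number of backward steps, and $m$ the number of uncovered edges. Since $\sum_id_i=0$, there are exactly $D+b$ forward steps. Hence
\begin{equation}\label{e_en}
E(\Gamma^*)\ge D+b+m .
\end{equation}

\noindent\textbf{(Step 3: the number of colorings)}
We show that $\kappa_v(\Gamma^*)\le|G|^{14b+m}$. Prolong the walks to infinity by forward steps. Sweep space from the outside by the spheres on which $|y-o|_1$ is constant. A vertex with $j\ge1$ edges leading inward adds at most $j-1$ generators to the fundamental group, and nothing else adds any.

Along each walk, measure the coordinates from $o$ with the signs of $d_i$. Call a step \emph{regular} if it takes a coordinate to a value greater than $b$ that this coordinate has not had before. At most $b+b+12b$ steps are not regular, and regular steps lead outward. Two regular steps of the same walk end at different vertices.

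Suppose that regular steps of two different walks end at $y$. The two directions $d_i$ have opposite signs in two coordinates, and these coordinates of $y-o$ are at most $b$ in absolute value. So both steps are in the third coordinate, and they use the same edge. Thus at each vertex at most one inward edge carries a regular step, and the bound follows.

\smallskip\noindent\textbf{(Step 4: upper bound)}
The graph $\Gamma^*$ is determined by $o$, by the walks with their virtual steps marked, and by the uncovered edges. Sum over the uncovered edges by Lemma \ref{l_poly}(d). By \eqref{e_en} and Step 3, the weight of given walks, even with an extra factor $e^{b+m}$, is at most
\[
(3\lambda)^De^{\eps D}\;3^{-(D+b)}(C_2\lambda)^b .
\]
Put $\vartheta=1+12C_2\lambda$. The last two factors equal $\vartheta^D$ times the probability of these trajectories for four independent killed random walks. These take each of the three forward steps with probability $1/(3\vartheta)$, and each of the six marked backward steps with probability $\vartheta C_2\lambda$. Their mean lifetime is at most $C_\beta$, which controls the sum over the lengths.

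Call $\Gamma^*$ \emph{deviant} if $b+m>r/100$, or if for some $i$ and some $j\le10^4r$ the $i$-th walk is farther than $r/100$ from $o+jd_i/3$ after $j$ steps. By Azuma's inequality, the deviant graphs have total weight at most
\[
C_\beta r^3(3\lambda)^De^{\eps D-c_0r},
\]
with an absolute constant $c_0>0$. Compare this with \eqref{e_low}, choosing first $M$ and then $\beta$ large. Deviant graphs have probability at most $e^{-cr}$.

\smallskip\noindent\textbf{(Step 5: conclusion)}
Let $\Gamma^*$ be non-deviant. The point $o$ is within $4r$ of the star at $0$, say of the point $sd_1$ with $s\ge0$. The second walk then has more than $10^4r$ steps, so $sd_1+100rd_2$ is within $9r$ of that star. This forces $s\le6r$, and hence $|o|\le15r$.

All four walks therefore follow their rays for $10^4r$ steps. Afterwards they stay at distance at least $5000r$ from $0$, because $b$ is small. The forest in the proof of Lemma \ref{l_poly}(d) shows that the uncovered edges lie within $r/50$ of the walks. In each leg, at most $b+m$ levels between $150r$ and $250r$ fail to be cuts. So $o\in\cC_v$ and $v$ is calm.
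\end{proof}

\subsection{Stability of the frame}\label{s_el}

\begin{proposition}[Maximal strain]\label{p_frame}
We have $\Q(\max_e|\nabla_e\varphi|>\delta\ell/2)\le e^{-r/2}$.
\end{proposition}

\begin{proof}
\textbf{(Step 1: the elastic energy)}
Let $W(\varphi)$ be the $\Q$-probability of the frame $u=\ell v+\varphi$, and let $T(\varphi)=\sum_e\tau_e(\nabla_eu)$. We claim that if two frames differ only on a set $B$ of vertices, then their values of $\log W+T$ differ by at most $C_\beta r|B|$.

Fix the junctions outside $B$ and the strands with no end in $B$. The same choices are available for both frames. The total weight of the junctions at a vertex of $B$ is at least $e^{-C_\beta r}$, as four staircase paths show. It is at most $r^C$: choose the four ends, sum over the components that contain them, and use Lemma \ref{l_poly}(d) with $\kappa_v\le C|G|^{|\Gamma_v|}$. By Lemma \ref{l_line}, each remaining strand contributes $\exp(-\tau_e(\nabla_eu))$ up to a factor $e^{\pm C_\beta r}$, since its ends are within $200r$ of the frame points. This proves the claim.

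Expand $T$ around $\varphi=0$. The linear term vanishes, because $\nabla\tau(n)$ is parallel to $n$ and the legs of each vertex sum to zero. The remainder after the quadratic term is at most $C_\beta\delta^3\ell=C_\beta r$ per edge. Hence
\[
W(\varphi)=\exp\Big(-\frac{\langle\varphi,\sA\varphi\rangle}{2\ell}+R(\varphi)\Big),\qquad \langle\varphi,\sA\varphi\rangle=\alpha\sum_e\frac{|P_e^\perp\nabla_e\varphi|^2}{a_e},
\]
where the edge $e$ is a translate of $a_en_i$, and $R$ is $C_\beta r$-Lipschitz for the Hamming distance $d_H$.

Extend $R$ to all integer-valued $\varphi$ by McShane's formula $\min_{\varphi'}[R(\varphi')+C_\beta r\,d_H(\varphi,\varphi')]$, where $\varphi'$ ranges over frames. By Proposition \ref{p_rig}, the extended weights can be normalized to a probability measure $\mathbb P$ on all $\varphi$ modulo translations. The law of $\nabla\varphi$ under $\Q$ is its law under $\mathbb P$ conditioned on $\max_e|\nabla_e\varphi|\le\delta\ell$. So it suffices to bound the strain under $\mathbb P$. For integer-valued $g$, the substitution $\varphi\to\varphi+g$ gives
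\begin{equation}\label{e_shift}
\mathbb E\exp\frac{\langle g,\sA\varphi\rangle}{\ell}\le\exp\Big(\frac{\langle g,\sA g\rangle}{2\ell}+C_\beta r\,|\mathrm{supp}\,g|\Big).
\end{equation}

\noindent\textbf{(Step 2: decomposition into scales)}
Let $\langle\psi,\varphi\rangle$ be one coordinate of $\pm\nabla_e\varphi$, and let $m=\lceil\log_2N\rceil$. We construct $f_0,\dots,f_m$ with
\begin{equation}\label{e_dec}
\psi=\sum_{k=0}^m\sA f_k,\qquad|\mathrm{supp}\,f_k|\le C8^k,\qquad\langle f_k,\sA f_k\rangle\le C8^{-k},
\end{equation}
using polynomials of $\sA$ as in \cite{Ba}.

By Proposition \ref{p_rig}, $c\Delta\le\sA\le C\Delta$, where $\langle\varphi,\Delta\varphi\rangle=\sum_e|\nabla_e\varphi|^2$. On a connected periodic graph, the eigenvalues of $\Delta$ at wave vector $\xi$ are at least $c|\xi|^2$. So the spectral projection $\Pi_s$ of $\sA$ on $(0,s]$ has rank at most $CN^3s^{3/2}$. Averaging over the translates of $\psi$ gives
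\[
\langle\psi,\sA^{-1}\Pi_s\psi\rangle\le CN^{-3}\,\mathrm{tr}(\Delta\sA^{-1}\Pi_s)\le Cs^{3/2}.
\]
Define polynomials $p_k$, of degree less than $2^k$, by
\[
p_k(\|\sA\|\sin^2\theta)=\Big(\frac{\sin2^k\theta}{2^k\sin\theta}\Big)^2 .
\]
Then $p_0=1$ and $p_k(0)=1$, and $0\le p_k(s)\le C\min(1,4^{-k}/s)$ on the spectrum. Put $f_k=(p_k-p_{k+1})(\sA)\sA^{-1}\psi$ for $k<m$, and $f_m=p_m(\sA)\sA^{-1}\psi$. For $k<m$, the vector $f_k$ is a polynomial in $\sA$ of degree at most $2^{k+1}$ applied to $\psi$, which bounds its support. For $k=m$ that bound is trivial. Splitting the spectrum at the points $4^{j-k}$ gives
\[
\langle f_k,\sA f_k\rangle\le C\sum_{j\ge0}16^{-j}8^{j-k}\le C8^{-k}.
\]

\noindent\textbf{(Step 3: conclusion)}
Let $g$ be $8^k\sqrt{r\ell}\,f_k$ rounded to the nearest integers. Then $\langle g,\sA g\rangle\le C8^kr\ell$. By \eqref{e_shift}, $\langle g,\sA\varphi\rangle\le C_\beta8^kr\ell$ except with probability $e^{-r}$. Rounding changes this scalar product by at most $C8^k\max_e|\nabla_e\varphi|$. Sum over $k$, and take a union bound over $k$ and $\psi$. With probability at least $1-CN^4e^{-r}$,
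\[
\max_e|\nabla_e\varphi|\le C_\beta\log(2N)\Big(\sqrt{r\ell}+\frac{\max_e|\nabla_e\varphi|}{\sqrt{r\ell}}\Big).
\]
The last term can be absorbed on the left. Since $\delta\ell=\sqrt{r\ell}\,(\ell/r)^{1/6}$, condition \eqref{e_par} gives $\max_e|\nabla_e\varphi|\le\delta\ell/2$.
\end{proof}

\subsection{Lifetime of the network}

Call a pair $(\sigma,u)$ \emph{good} if all strands are tame, all vertices are calm, $\max_e|\nabla_e\varphi|\le\delta\ell/2$, and the sea is $(r/100)$-quiet. By Lemma \ref{l_sea}(d) and Propositions \ref{p_edge}--\ref{p_frame},
\begin{equation}\label{e_good}
\Q(\text{not good})\le L^{-4}e^{-cr^2/\ell}.
\end{equation}

\begin{lemma}[One update]\label{l_flip}
Let $(\sigma,u)$ be good, and let $\sigma'$ differ from $\sigma$ on one link. Then $\sigma'$ fits the frame $o=(o_v)$. It also fits every $u'\in\prod_v\cC_v(\sigma',o)$. These frames satisfy $|u'_v-u_v|\le6r$ and $\cC_v(\sigma',u')=\cC_v(\sigma',o)$.
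\end{lemma}

\begin{proof}
Let $\Gamma$ and $S$ be the skeleton and the sea of $\sigma$, and let $q$ bound the square dual to the link. Let $U$ be the union of the hulls of the polymers of $S\cup q$, and let $U_0$ be its component that contains $q$.

The parts of $S$ outside $U_0$ can still be removed from the flux graph of $\sigma'$. If $U_0$ misses $\Gamma$, the flux in $U_0$ can be removed too, polymer by polymer. What remains is contained in $\Gamma$ together with at most one set of diameter $r/100$ that touches $\Gamma$. So it lies within $4r$ of $\cN(u)$.

The components of $U$ are small. Every loop outside $\cN^+(u)$ can therefore be deformed, away from the skeleton, to one that avoids $U$. Along such a loop $\sigma$ and $\sigma'$ have the same holonomy, and the removals do not change it. Thus the remaining graph satisfies (F3), and in particular it crosses every level of every leg.

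By calmness, this graph has a cut in each leg between the levels $200r$ and $201r$ from $o_v$, and inside these cuts it lies within $r$ of the star at $o_v$. Any further removals take place within single cells, as in Section \ref{s_ens}, so they preserve these properties. Hence each $o_v$ is a center of the skeleton of $\sigma'$, and $\sigma'$ fits $o$. The other claims follow from \eqref{e_cen}, since $4r+6r\le10r$ and $12r\le\delta\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Under $\nu$ the skeleton has at least $cL^3\ell^{-2}$ edges. Given the colored skeleton, the sea has the same law as under $\mu$. So (a) follows from Lemma \ref{l_sea}(b) and (c).

For (b), write $\nu=F\mu/\mu(F)$, where $F(\sigma)$ is the sum of $\prod_v|\cC_v(\sigma,u)|^{-1}$ over the frames that $\sigma$ fits. Let $F_0(\sigma)$ be the contribution of the good pairs. We claim that $F(\sigma')\ge F_0(\sigma)$ whenever $\sigma$ and $\sigma'$ differ on one link.

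Group the good frames of $\sigma$ according to the set $\prod_v\cC_v(\sigma,u)$. Each group contributes at most $1$ to $F_0(\sigma)$. By Lemma \ref{l_flip}, a representative of the group yields a set of frames that contributes exactly $1$ to $F(\sigma')$. If two of these sets intersect, the representatives are within $12r$ of each other at every vertex. By \eqref{e_cen} they then belong to the same group. This proves the claim.

Let $\mathcal L$ be the generator and $c(\sigma,\sigma')$ its rates. By reversibility,
\[
\|\nu\mathcal L\|_1\le\frac2{\mu(F)}\sum_{\sigma,\sigma'}\mu(\sigma)c(\sigma,\sigma')\big(F(\sigma)-F(\sigma')\big)^+\le6L^3\,\frac{\mu(F-F_0)}{\mu(F)}=6L^3\,\Q(\text{not good}).
\]
Since $\|\nu P_t-\nu\|_1\le t\|\nu\mathcal L\|_1$, part (b) follows from \eqref{e_good}.
\end{proof}

\appendix
\section{Appendix}

We call the first coordinate $x$ the \emph{height}.

\subsection{Proof of Proposition \ref{p_rig}}

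The period lattice of $\cN$ is $\Lambda=\{[x,y,z]:y,z\in5\Z,\ x+y+z\in2\Z\}$. Modulo $\Lambda$ there are four classes of vertices $V_0,\dots,V_3$, with $(y,z)\equiv(0,0),(3,0),(3,3),(0,3)$. From a vertex $v\in V_j$, two edges rise to vertices $v^\pm\in V_{j+1}$, with indices modulo $4$. Their directions $d_j^\pm$ are $[1,\pm1,0]$ for even $j$ and $[1,0,\pm1]$ for odd $j$. They span a plane $\Sigma_j$. The differences $k_j=v^+-v^-$ are
\[
k_0=[1,5,0],\qquad k_1=[1,0,5],\qquad k_2=[-1,5,0],\qquad k_3=[-1,0,5].
\]
Four successive minus edges add up to $k=[10,-5,-5]$. Both $\{k_1,k_3,k\}$ and $\{k_1,k_3,k+k_0+k_2\}$ are bases of $\Lambda$. The same holds with even and odd indices exchanged.

By Fourier transform it suffices to treat complex fields with $\varphi_{v+l}=\chi(l)\varphi_v$ for a character $\chi$ of $\Lambda$. Suppose that the inequality fails. Take a sequence of such fields with normalized gradients whose transverse parts tend to zero, and pass to a subsequence along which the characters converge.

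\smallskip\noindent\textbf{(Case 1: the limit character $\chi$ is non-trivial)}
The fields are bounded. In the limit we get $\varphi\neq0$ with every $\nabla_e\varphi$ parallel to $e$. If $\chi(k_j)=1$, then $\varphi_v=\varphi_{v^\pm}$ for $v\in V_j$. If $\chi(k_j)\ne1$, then $\varphi_v$ and $\varphi_{v^\pm}$ lie in $\Sigma_j$, and
\[
\varphi_v=b^+d_j^++b^-d_j^-\quad\Longrightarrow\quad\varphi_{v^-}=b^+d_j^++\chi(k_j)^{-1}b^-d_j^- .
\]
In particular $\varphi$ vanishes nowhere.

Suppose that $\chi(k_{j-1})\neq1\neq\chi(k_j)$ for some $j$. On $V_j$ the field is parallel to the height axis $\Sigma_0\cap\Sigma_1$. On the two neighboring classes it therefore lies in $\Sigma_0\setminus\Sigma_1$ and in $\Sigma_1\setminus\Sigma_0$. This forces $\chi=1$ on the other two $k_i$. The values on these two classes are then parallel, a contradiction.

So, up to symmetry, $\chi(k_1)=\chi(k_3)=1$. If also $\chi(k_0)=\chi(k_2)=1$, then $\varphi$ is constant and $\chi$ is trivial. Otherwise $\varphi$ lies in $\Sigma_0$ everywhere. Its coordinate $b^+$ is constant along the path with displacement $k$, and $b^-$ is constant along the path with displacement $k+k_0+k_2$. Hence $\chi=1$ on one of the two bases, again a contradiction.

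\smallskip\noindent\textbf{(Case 2: the limit character is trivial)}
The gradients converge to a non-zero periodic field, with values $\alpha_j^\pm d_j^\pm$ on the rising edges. Its sum along a path from $v$ to $v+l$ is the limit of $(\chi(l)-1)\varphi_v$. Along a subsequence this limit is $\xi(l)b$, for a non-zero real linear form $\xi$ and a vector $b\in\mathbb C^3$. Thus
\[
\alpha_j^+d_j^+-\alpha_j^-d_j^-=\xi(k_j)\,b,\qquad\sum_j\alpha_j^-d_j^-=\xi(k)\,b .
\]
In particular $b\ne0$. If $\xi(k_j)\ne0$ for an even and an odd $j$, we may take $b=[2,0,0]$. Then
\[
-\xi(k_0+k_2)\,d_0^--\xi(k_1+k_3)\,d_1^-=\xi(k)\,b .
\]
The three vectors $d_0^-,d_1^-,b$ are independent, so $\xi=0$, a contradiction. Otherwise, up to symmetry and scaling, $\xi([x,y,z])=y$ and $b=b^+d_0^++b^-d_0^-$. The second relation reads $2b^-d_0^-=b$. This gives $b=0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{p_col}}

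\textbf{(Case 1: $g_0$ is odd of order four)}
The oriented network is a cycle with coefficients in $\Z_4$. It is $10\Z^3$-periodic, so its flux through each coordinate torus of $\R^3/60\Z^3$ is a multiple of $36$. It is therefore a boundary modulo $4$. Let $\rho$ send a loop to $g_0$ raised to its intersection number with a bounding chain. Each of the three circles surrounds two legs and is sent to $g_0^2\ne1$.

\smallskip\noindent\textbf{(Case 2: the group $S_3$)}
View $S_3$ as the group of permutations of $\Z/3\Z$. The planes $y\in Y$ and $z\in Y$ divide space into vertical \emph{chimneys}. Their cross-sections in the coordinates $(y,z)$ have perimeter $2m$ with $m\in\{4,5,6\}$. Chimneys with $m=5$ and with even $m$ alternate like the squares of a chessboard. The edges of $\cN$ lie in the walls and divide them into \emph{windows}.

The edges on the four walls of a chimney form $m$ helices. Number them $(j,i)$, so that $(j+1,i)$ starts where $(j,i)$ ends and $(j,i+1)$ lies directly above $(j,i)$. Then $(j+4,i)=(j,i+m)$. Inside this chimney, give the edge $(j,i)$ the color
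\[
(j-i)\bmod3\quad\text{if }m=5,\qquad\quad(j-i)\bmod2\ \in\{0,1\}\quad\text{if $m$ is even}.
\]
This is well defined. We choose the numbering periodically, so that the colors are invariant under $[12,0,0]$, $[0,10,0]$ and $[0,0,10]$, and hence under $60\Z^3$.

The \emph{increment} of a window is the color of its upper edge minus that of its lower edge $(j,i)$. It equals $-1$ if $m=5$, and $(-1)^{j-i}$ otherwise. To a crossing of a window, assign the unique permutation that takes the colors of its two edges on one side to their colors on the other side. Its sign is the product of the increments on the two sides.

These permutations define $\rho$ provided that their product is trivial around each vertical segment between consecutive vertices. In each of the four chimneys around such a segment, the edge that ends at the lower vertex has the same color as the edge that starts at the upper vertex. The product therefore fixes this color. The two increments in a chimney are equal if $m=5$ and opposite otherwise, so the product is even. Hence it is the identity.

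The meridian of an edge fixes the color of that edge. It is odd, because the increments above and below the edge agree on exactly one side of the wall. So every meridian is a transposition.

Finally consider a vertex. Two of the three circles surround a pair of legs that border a common chimney. These legs have different colors there, so the holonomy is a three-cycle. For the horizontal circle, transport the four meridians to the vertical segment below the vertex. We obtain transpositions with $t_1t_2t_3t_4=1$, where $t_1$ and $t_3$ belong to the rising legs. By the above, $t_1=t_3\neq t_2$. If $t_2=t_4$, then $(t_1t_2)^2=1$, which is false for a three-cycle. So the holonomy $t_2t_4$ of the horizontal circle is non-trivial. \qed

\end{document}
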